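# Breathers of the fractional Frenkel–Kontorova model beyond weak coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the discrete sine-Gordon lattice with coupling $C(-\Delta)^\alpha$, without assuming that the coupling or the amplitude is small. We prove that breathers exist for almost every non-resonant choice of coupling and frequency below the phonon band, for all $0<\alpha\le1$ and in every dimension. On the chain, for $0<\alpha<1$, we determine the tail of every non-resonant breather. It is a nonzero multiple of $|n|^{-1-2\alpha-j}$, where $j$ is the order of the first non-vanishing spatial moment, and the prefactor is explicit. The order $j$ is always finite, so no such breather decays faster than every power. Finally, we show that breathers in the main frequency window have an energy threshold exactly when $\alpha\le1/2$.

## 1 Introduction

Fractional dispersion has become a standard modeling ingredient in nonlinear wave theory, notably in optics [1]. On a lattice, a fractional power of the Laplacian couples all sites with a strength that decays as a power of the distance [2]. Breathers under power-law coupling have been observed in chains of magnets [3].

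Catarecha, Cuevas-Maraver and Kevrekidis [4] brought this coupling into the Frenkel–Kontorova model. Working numerically with $1/2\le\alpha\le1$, they continued breathers up to and past the coupling $C_3$ at which the third harmonic meets the phonon band. They found tails $|n|^{-1-2\alpha}$ for onsite and inter-site states. For out-of-phase states they found $|n|^{-2-2\alpha}$, which they explained by superposing two non-interacting tails. They also observed a non-monotone energy–frequency curve at $\alpha=1/2$. The range $\alpha<1/2$ and higher dimensions were left open.

The existence proofs known to us for soft potentials are perturbative. They require weak coupling [5,6,7] or small amplitude [8]. In particular, Baesens and MacKay [6] obtained algebraically localized breathers for weak long-range coupling. The variational proof of [9] concerns hard breathers, whose frequency lies above the band. For long-range Klein–Gordon chains, Flach [10] predicted tails and energy thresholds by formal and numerical arguments. For discrete Schrödinger lattices, which involve a single harmonic, thresholds were established by Weinstein [11] and, with long-range coupling, by Choi [12].

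Lower bounds on algebraic tails usually rest on positivity [12,13,14], which a general breather lacks. Without positivity, the fractional Landis theorems of [15] exclude only super-exponential decay. A moment expansion for sign-changing solutions of a related continuum equation appears in [16], where the possibility that all moments cancel is left open.

The purpose of this paper is to obtain non-perturbative theorems for the model of [4].

- **Tails** (Theorem 1). We find the exact tail of every non-resonant breather, for all $0<\alpha<1$, and we exclude the cancellation of all moments.
- **Existence** (Theorem 2). Breathers exist for almost all non-resonant parameters below the band, in particular for almost every $C<C_3$. To our knowledge this is new even for the classical lattice $\alpha=1$.
- **Energy** (Theorem 3). We locate the onset of an energy threshold at $\alpha=1/2$, and we find the energy scaling near the band edge for $\alpha>1/4$.

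The existence proof combines a saddle-point reduction [17] with the monotonicity trick of Struwe and Jeanjean [18]. Related indefinite variational methods have been used for gap solitons and for wave equations with periodic coefficients [19].

Section 2 fixes the model and notation. Section 3 contains the theorems and their proofs, and Sect. 4 lists what remains open.

## 2 Model setup

We consider

$$\ddot u_n+\sin u_n+C(Au)_n=0,\qquad A=(-\Delta)^\alpha,\qquad n\in\mathbb Z^d, \tag{1}$$

with $C>0$ and $0<\alpha\le 1$. The operator $A$ has symbol $\sigma(q)=\big(4\sum_{i}\sin^2(q_i/2)\big)^\alpha$. For $d=1$ and $\alpha<1$ it is given by [2]

$$(Au)_n=\sum_{m\ne n}K^\alpha(n-m)(u_n-u_m),\qquad K^\alpha(m)=\frac{\Gamma(1+2\alpha)\sin\pi\alpha}{\pi}\,\frac{\Gamma(|m|-\alpha)}{\Gamma(|m|+1+\alpha)}, \tag{2}$$

so that $K^\alpha(m)=O(|m|^{-1-2\alpha})$. The Hamiltonian is

$$H=\sum_n\Big[\tfrac12\dot u_n^2+1-\cos u_n+\tfrac C2u_n(Au)_n\Big]. \tag{3}$$

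Put $\tau=\omega t$, and write $|x|_\infty$ for the maximum of $|x(\tau)|$. A *breather* of frequency $\omega$ is a nonzero solution with $u_n(\tau+\pi)=-u_n(\tau)$ and $|u_n|_\infty\to0$ as $|n|\to\infty$. As in [4], only odd harmonics are present. The breather is *time-reversible* if it is even in $\tau$.

The squared phonon frequencies fill $[1,1+\Lambda]$, where $\Lambda=(4d)^\alpha C$. The pair $(\omega,C)$ is *non-resonant* if

$$k^2\omega^2\notin[1,1+\Lambda]\quad\text{for all odd }k. \tag{4}$$

The set $\mathcal R$ of non-resonant pairs with $0<\omega<1$ is the union of the open windows

$$\mathcal W_p=\{p\omega<1,\ (p+2)^2\omega^2>1+\Lambda\},\qquad p=1,3,5,\dots$$

For $d=1$, the main window $\mathcal W_1$ is $C<C_3=(9\omega^2-1)/4^\alpha$. At $\omega=0.8$ this gives $C_3=2.38$ for $\alpha=0.5$ and $C_3\approx1.28$ for $\alpha=0.95$. Hybridization with phonons was found in [4] at $2.39$ and $1.28$.

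We rewrite (1) as

$$(B+CA)u=f(u),\qquad B=\omega^2\partial_\tau^2+1,\qquad f(x)=x-\sin x . \tag{5}$$

Here $0\le f'\le2$, $|f(x)|\le|x|^3/6$, and $f$ vanishes only at $0$. The operator $B$ multiplies the $k$th harmonic by $b_k=1-k^2\omega^2$. By (4), there is $\gamma>0$ such that

$$|b_k+C\sigma(q)|\ge\gamma k^2\quad\text{for all odd $k$ and real $q$.} \tag{6}$$

Let $\langle\cdot\rangle$ be the time average, and set

$$(u,v)=\sum_n\langle u_nv_n\rangle,\qquad \|u\|_p^p=\sum_n\langle|u_n|^p\rangle,\qquad \|u\|=\|\partial_\tau u\|_2 .$$

Antiperiodicity gives $2|u_n(\tau)|\le\pi\langle|\partial_\tau u_n|\rangle$. With Parseval's identity, this yields

$$\|u\|_2\le\|u\|,\qquad \|u\|_\infty^2\le\sum_n|u_n|_\infty^2\le\tfrac{\pi^2}4\|u\|^2 . \tag{7}$$

Averaging (3) gives $\frac{\omega^2}2\|u\|^2\le H\le\frac12(\omega^2+1+\Lambda)\|u\|^2$. Thus finite energy means $\|u\|<\infty$.

Let $X$ be the Hilbert space of even, antiperiodic $u$ with $\|u\|<\infty$. The action is

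$$\Phi(u)=\tfrac12Q(u)-\sum_n\langle F(u_n)\rangle,\qquad Q(u)=-\omega^2\|u\|^2+\|u\|_2^2+C(Au,u), \tag{8}$$

where $F(x)=x^2/2-1+\cos x$ is convex and $0\le F\le x^4/24$. The gradient $\nabla\Phi$ is globally Lipschitz on $X$. For $u\in X$, the function $\sin u_n+C(Au)_n$ is continuous, even and antiperiodic. Hence nonzero critical points of $\Phi$ are classical time-reversible breathers.

In $\mathcal W_p$ we split $X=X^+\oplus X^-$ into harmonics $k\le p$ and $k\ge p+2$, and we write $u=v+w$ accordingly. The splitting is orthogonal for $\|\cdot\|$, $\|\cdot\|_2$ and $Q$, and

$$Q(v)\ge\gamma\|v\|^2,\qquad Q(w)\le-\gamma\|w\|^2 . \tag{9}$$

The letter $M$ denotes constants that may change from line to line.

## 3 Rigorous analysis

We treat the tails first, then existence as the coupling or frequency varies, and finally the energy.

**Theorem 1 (tails).** *Let $d=1$, $0<\alpha<1$ and $(\omega,C)\in\mathcal R$, and let $u$ be any breather. There is an integer $j\ge0$ such that the moments $\mu_i(\tau)=\sum_nn^iu_n(\tau)$ converge absolutely for $i\le j$, vanish identically for $i<j$, and satisfy $\mu_j\not\equiv0$. As $|n|\to\infty$, uniformly in $\tau$,*

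$$u_n(\tau)=\frac{(\operatorname{sgn}n)^j}{|n|^{1+2\alpha+j}}\Big(\kappa_j\,(B^{-1}\mu_j)(\tau)+o(1)\Big),\qquad \kappa_j=\frac{C\sin\pi\alpha}{\pi}\,\frac{\Gamma(1+2\alpha+j)}{j!}. \tag{10}$$

*Proof.* Put $s=1+2\alpha$, $h_n=(1+|n|)^{-s}$, $x_n=|u_n|_\infty$ and $g_n=f(u_n)$.

*Step 1: the Green's function.* Define

$$G_k(n)=\frac1{2\pi}\int_0^{2\pi}\frac{e^{iqn}\,dq}{b_k+C\sigma(q)},$$

which is even in $n$. On the rectangle $0\le\operatorname{Re}q\le2\pi$, $0\le\operatorname{Im}q\le\delta$, we have $\operatorname{Re}\sin(q/2)\ge0$. So the principal power $\sigma(q)=(2\sin(q/2))^{2\alpha}$ is continuous there and analytic inside. For small $\delta$, the bound (6) persists on the rectangle with $\gamma/2$ in place of $\gamma$.

On the left and right sides, $\sigma=e^{\pm i\pi\alpha}S(y)$, where $y=\operatorname{Im}q$ and $S(y)=(2\sinh(y/2))^{2\alpha}$. Cauchy's theorem gives

$$G_k(n)=\int_0^\delta e^{-|n|y}\rho_k(y)\,dy+r_k(n),\qquad \rho_k(y)=\frac{C\sin\pi\alpha}{\pi}\frac{S(y)}{|b_k+Ce^{i\pi\alpha}S(y)|^2}. \tag{11}$$

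The remainder comes from the top side and satisfies $|r_k(n)|\le Mk^{-2}e^{-\delta|n|}$.

Let $G(n)$, $\rho(y)$ and $r(n)$ be the corresponding Fourier multipliers on continuous antiperiodic functions. The norm of a multiplier is at most the sum of the moduli of its entries. Therefore

$$\|r(n)\|\le Me^{-\delta|n|},\qquad \|\rho(y)\|\le My^{2\alpha},\qquad \|G(n)\|\le Mh_n, \tag{12}$$

and $y^{-2\alpha}\rho(y)\to\pi^{-1}C\sin(\pi\alpha)B^{-2}$ in norm as $y\to0$. Since $G_k$ and the kernel of $A$ are summable, convolution with $G_k$ inverts $b_k+CA$ on $\ell^\infty$. Hence $u_n=\sum_mG(n-m)g_m$.

*Step 2: a first bound.* We have $x\le Mh*x^3$. For any $\eta>0$, $x_m^2\le\eta$ outside a finite set, so

$$x\le M_\eta h+M\eta\,h*x .$$

Since $s>1$, we have $h\in\ell^1$ and $h*h\le Mh$. For small $\eta$, iterating the inequality gives a convergent geometric series of multiples of $h$, and a remainder that tends to zero in $\ell^\infty$. Thus $x_n\le Mh_n$.

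*Step 3: the multipole expansion.* Let $\nu_i=\sum_mm^ig_m$. Denote by $(\mathrm P_j)$ the statement

$$|g_m|_\infty=O(|m|^{-p})\ \text{ for some }p>s+j,\qquad \nu_i\equiv0\ \text{ for all }i<j .$$

Step 2 gives $(\mathrm P_0)$ with $p=3s$.

Assume $(\mathrm P_j)$ and take $n\ge1$. Negative $n$ follow by reflection, which multiplies $\nu_j$ by $(-1)^j$. Put $e_j(z)=e^z-\sum_{i<j}z^i/i!$, so that $|e_j(z)|\le|z|^je^{|z|}/j!$. For $|m|\le n/2$, insert (11) and expand $e^{my}$. The vanishing moments move the polynomial part to the range $|m|>n/2$. This gives $u_n=T_1+T_2+T_3+T_4$, where

$$\begin{aligned}
T_1&=\sum_{|m|\le n/2}\int_0^\delta e^{-ny}e_j(my)\rho(y)g_m\,dy, &
T_2&=-\sum_{|m|>n/2}\sum_{i<j}\frac{m^i}{i!}\int_0^\delta e^{-ny}y^i\rho(y)g_m\,dy,\\
T_3&=\sum_{|m|>n/2}G(n-m)g_m, &
T_4&=\sum_{|m|\le n/2}r(n-m)g_m .
\end{aligned}$$

We draw two conclusions.

The first is a bound uniform in $j$. Use $\|\rho\|\le M$ and $\int_0^\infty y^ie^{-ay}dy=i!/a^{i+1}$. The $m$th term of $T_1$ is then at most $M(2|m|/n)^j|g_m|_\infty$. The same holds for $T_2$ and $T_3$, because there $2|m|/n>1$ and $\sum_{i<j}(|m|/n)^i\le2(2|m|/n)^j$. Hence

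$$x_n\le Me^{-\delta|n|/2}+M\Big(\frac2{|n|}\Big)^j\sum_m|m|^j|g_m|_\infty\qquad(n\ne0), \tag{13}$$

with $M$ **independent of $j$ and $n$**.

The second is the limit at fixed $j$. By (12), $T_2=O(n^{1-s-p})$ and $T_3=O(n^{-p})$, while $T_4$ is exponentially small. All three are $o(n^{-s-j})$. In $n^{s+j}T_1$, substitute $y=z/n$. The integrand is bounded by $Me^{-z/2}z^{j+2\alpha}|m|^j|g_m|_\infty$, which is integrable in $z$ and summable in $m$. Dominated convergence gives

$$n^{s+j}u_n\longrightarrow\kappa_jB^{-2}\nu_j\qquad\text{uniformly in }\tau . \tag{14}$$

In particular, $|g_m|_\infty=O(|m|^{-3s-3j})$, and $3s+3j>s+j+1$. So either $\nu_j\not\equiv0$, or $(\mathrm P_{j+1})$ holds.

*Step 4: the induction stops.* Suppose that $(\mathrm P_j)$ holds for all $j$. Then $N_l=\sup_{n\ne0}|n|^{l+1}x_n$ is finite for every $l\ge1$, and

$$\sum_m|m|^{3l+1}|g_m|_\infty\le\tfrac16N_l^3\sum_{m\ne0}m^{-2}\le N_l^3 .$$

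Also $\sup_n|n|^{3l+1}e^{-\delta|n|/2}\le M(12l/\delta)^{3l}$. Taking $j=3l+1$ in (13) therefore gives

$$N_{3l}\le M\big[(12l/\delta)^{3l}+2^{3l}N_l^3\big],$$

with $M$ independent of $l$. For $D_l=N_l^{1/l}/l$ this implies

$$D_{3l}\le M^{1/(3l)}\Big(\frac4\delta+\frac23D_l\Big).$$

Since $M^{1/(3l)}\to1$ and $2/3<1$, the sequence $D_1,D_3,D_9,\dots$ is bounded by some $D$. Thus $x_n\le(Dl/|n|)^l$ whenever $l$ is a power of $3$. For $|n|\ge eD$, choose the largest such $l$ with $l\le|n|/(eD)$. Then

$$x_n\le e^{-|n|/(3eD)} .$$

Consequently $\sum_mg_m(\tau)e^{imq}$ is analytic in a strip around the real $q$ axis. All its derivatives vanish at $q=0$, so $g\equiv0$ and $u\equiv0$. This is a contradiction.

*Step 5: the moments of $u$.* Let $j$ be the first index with $\nu_j\not\equiv0$. By (14), $\sum_n|n|^jx_n<\infty$. For each harmonic, the spatial Fourier transforms of $u$ and $g$ are therefore of class $C^j$, and they satisfy $\hat g_k=(b_k+C\sigma)\hat u_k$. Since $\sigma(q)\to0$ as $q\to0$, comparing Taylor expansions gives $\mu_i\equiv0$ for $i<j$ and $\nu_j=B\mu_j$. Now (14) is (10). ∎

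The exponents reported in [4] follow, for all $0<\alpha<1$.

**Corollary.** *In Theorem 1:*

*(a) If at some instant all $u_n$ are nonnegative and not all zero, then $j=0$.*

*(b) If $u_{1-n}=-u_n$, and at some instant the $u_n$ with $n\ge1$ are nonnegative and not all zero, then $j=1$.*

*(c) For fixed $\omega$ and small $C$, the onsite and inter-site breathers continued from $C=0$ have $j=0$, and the out-of-phase two-site breather has $j=1$.*

*Proof.* In (a), $\mu_0>0$ at that instant. In (b), $\mu_0\equiv0$, and $\mu_1=\sum_{n\ge1}(2n-1)u_n>0$ at that instant.

For (c), perform the continuation of [5,6] among even antiperiodic functions with norm $\sup_nh_n^{-1}\|u_n\|_{C^2}$. The operator $A$ is bounded there because $h*h\le Mh$. Let $\phi$ be the even pendulum orbit of frequency $\omega$. At $C=0$ the linearization is diagonal, with blocks $B$ and $\omega^2\partial_\tau^2+\cos\phi$. The first is invertible by (4). The second is invertible because the period of the pendulum has nonzero derivative with respect to energy.

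The moments $\nu_0$ and $\nu_1$ are continuous in this norm. At $C=0$, the first two families have $\nu_0=f(\phi)$ and $\nu_0=2f(\phi)$. The third family is antisymmetric by local uniqueness, so $\nu_0\equiv0$, and at $C=0$ it has $\nu_1=\pm f(\phi)$. ∎

We turn to existence away from the anti-continuum limit. Non-resonant pairs with $\omega>1$ carry no finite-energy breather. Indeed, $Q$ is then negative definite, whereas (5) gives $Q(u)=(f(u),u)\ge0$. The next theorem therefore settles the non-resonant existence problem up to a null set of parameters.

**Theorem 2 (existence).** *Let $d\ge1$ and $0<\alpha\le1$. Equation (1) has a time-reversible breather of frequency $\omega$ and finite energy:*

*(i) for every $C>0$ and almost every $\omega$ with $(\omega,C)\in\mathcal R$;*

*(ii) for every $\omega\in(0,1)$ and almost every $C$ with $(\omega,C)\in\mathcal R$.*

The difficulty is that the usual bound on Palais–Smale sequences is unavailable. It would come from

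$$\Phi(u)-\tfrac12\Phi'(u)u=\sum_n\langle Z(u_n)\rangle,\qquad Z(x)=1-\cos x-\tfrac x2\sin x=2\sin\tfrac x2\,\big(\sin\tfrac x2-\tfrac x2\cos\tfrac x2\big). \tag{15}$$

The function $Z$ is positive for $0<|x|<2\pi$, but it changes sign beyond that range.

*Proof. Step 1: bounded Palais–Smale sequences suffice.* Suppose that $u^i$ is bounded in $X$, $\nabla\Phi(u^i)\to0$ and $\Phi(u^i)\to c>0$. For any $u=v+w$, (9) gives

$$\gamma\|u\|^2\le Q(v)-Q(w)=\Phi'(u)(v-w)+(f(u),v-w). \tag{16}$$

The right side is at most $\|\nabla\Phi(u)\|\,\|u\|+\frac16\|u\|_\infty^2\|u\|^2$. Since $c>0$, the norms $\|u^i\|$ stay away from zero. Hence $\liminf\|u^i\|_\infty^2\ge6\gamma$.

After lattice translations, $|u^i_0|_\infty^2\ge\gamma$ for large $i$. A subsequence converges weakly in $X$, and uniformly at each site, to some $u\ne0$. Testing against finitely supported elements of $X$ shows that $\nabla\Phi(u)=0$.

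*Step 2: reduction to $X^+$.* By (9) and the convexity of $F$, the map $w\mapsto\Phi(v+w)$ is uniformly concave on $X^-$. It has a unique maximizer $w(v)$, with $w(0)=0$ and

$$\gamma\|w(v_1)-w(v_2)\|\le\|\nabla\Phi(v_1+w(v_2))-\nabla\Phi(v_2+w(v_2))\| .$$

So $w(\cdot)$ is Lipschitz. Put $J(v)=\Phi(v+w(v))$. The difference $J(v_2)-J(v_1)$ lies between the values of $\Phi(v_2+w)-\Phi(v_1+w)$ at $w=w(v_1)$ and at $w=w(v_2)$. It follows that $J$ is $C^1$, with $\nabla J(v)=\nabla\Phi(v+w(v))$. This gradient has a global Lipschitz constant $\ell$.

*Step 3: mountain-pass geometry.* By (7) and (9),

$$J(v)\ge\Phi(v)\ge\tfrac\gamma2\|v\|^2-M\|v\|^4 .$$

Since $0$ belongs to the spectrum of $A$, there is a sequence $a$ with finite support $\Sigma$ such that $C(Aa,a)<\omega^2\|a\|_2^2$. Take $v=ra\cos\tau$. Bound $1-\cos(v_n+w_n)$ by $2$ on $\Sigma$ and by $w_n^2/2$ elsewhere. Then

$$\Phi(v+w)\le\tfrac{r^2}4\big[C(Aa,a)-\omega^2\|a\|_2^2\big]+\tfrac12Q(w)+2\,\#\Sigma ,$$

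so $J(v)<0$ for large $r$. Let $\mathcal P$ be the set of paths in $X^+$ from $0$ to $\{J<0\}$. We have shown that

$$c=\inf_{\zeta\in\mathcal P}\max_\zeta J\in(0,\infty).$$

*Step 4: monotonicity.* In case (i), put $\lambda=\omega^2$ and $R(u)=\frac12\|u\|^2$. In case (ii), put $\lambda=-C$ and $R(u)=\frac12(Au,u)$. Let $\lambda$ vary within one window, so that $X^\pm$ are fixed. For $\theta>0$ we have $\Phi_{\lambda-\theta}=\Phi_\lambda+\theta R$, and therefore

$$J_{\lambda-\theta}(v)\ge J_\lambda(v)+\theta R(v+w_\lambda(v))\ge J_\lambda(v). \tag{17}$$

Thus $\mathcal P_{\lambda-\theta}\subset\mathcal P_\lambda$, and $c(\lambda)$ is non-increasing. In particular, $c$ is differentiable almost everywhere.

Fix a point $\lambda$ of differentiability and set $D=1-c'(\lambda)$. For small $\theta$, there is a path $\zeta\in\mathcal P_{\lambda-\theta}$ on which $J_{\lambda-\theta}\le c(\lambda)+D\theta$. The gradient step $v\mapsto v-\ell^{-1}\nabla J_\lambda(v)$ fixes $0$ and lowers $J_\lambda$ by at least $\|\nabla J_\lambda(v)\|^2/(2\ell)$. It therefore maps $\zeta$ to a path in $\mathcal P_\lambda$, which must reach the level $c(\lambda)$. Hence some $v$ on $\zeta$ satisfies

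$$c(\lambda)\le J_\lambda(v)-\frac{\|\nabla J_\lambda(v)\|^2}{2\ell}.$$

By (17), the point $u=v+w_\lambda(v)$ obeys

$$c(\lambda)\le\Phi_\lambda(u)\le c(\lambda)+D\theta,\qquad \|\nabla\Phi_\lambda(u)\|^2\le2\ell D\theta,\qquad R(u)\le D. \tag{18}$$

Letting $\theta\to0$ gives a Palais–Smale sequence. In case (i) it is bounded, and Step 1 finishes the proof.

*Step 5: boundedness in case (ii).* Here (18) controls only $(Au,u)$. For a single even antiperiodic function $x$, let

$$W(x)=\big\langle-\tfrac{\omega^2}2(\partial_\tau x)^2+1-\cos x\big\rangle,\qquad \nabla W(x)=-\omega^2x+(-\partial_\tau^2)^{-1}\sin x .$$

We claim that, for some $M$ and all $x$,

$$\|x\|^2\le M\big(W(x)+M\|\nabla W(x)\|^2\big). \tag{19}$$

If not, there are $x_i\ne0$ with $W(x_i)+i\|\nabla W(x_i)\|^2<\|x_i\|^2/i$. Since $W(x)\ge-\|x\|^2/2$, this forces $\|\nabla W(x_i)\|=o(\|x_i\|)$.

The $x_i$ are bounded, because $\|\nabla W(x)\|\ge\omega^2\|x\|-1$. They stay away from $0$, because the derivative of $\nabla W$ at $0$ has eigenvalues $b_k/k^2$, of modulus at least $\gamma$. The map $x\mapsto(-\partial_\tau^2)^{-1}\sin x$ is compact. So a subsequence converges to some $x\ne0$ with $\nabla W(x)=0$ and $W(x)\le0$.

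This $x$ is a periodic pendulum orbit passing through $0$, so $|x|<\pi$. But then $W(x)=W(x)-\frac12W'(x)x=\langle Z(x)\rangle>0$. The contradiction proves (19).

Now sum (19) over the sites. We have $\sum_nW(u_n)\le\Phi(u)$. The $n$th component of $\nabla\Phi(u)$ is $\nabla W(u_n)+C(-\partial_\tau^2)^{-1}(Au)_n$, so

$$\sum_n\|\nabla W(u_n)\|^2\le2\|\nabla\Phi(u)\|^2+2\Lambda C(Au,u).$$

By (18), $\|u\|$ is bounded, and Step 1 applies. ∎

Our last result concerns the energy in the main window.

**Theorem 3 (energy).** *Let $d=1$, $(\omega,C)\in\mathcal W_1$ and $\varepsilon=1-\omega^2$.*

*(i) If $0<\alpha\le1/2$, every breather satisfies $H\ge\omega^2\Lambda/2>4^\alpha C/18$.*

*(ii) Fix $1/4<\alpha\le1$ and $C<8/4^\alpha$. For every sufficiently small $\varepsilon>0$ there is a time-reversible breather with*

$$M^{-1}\varepsilon^{1-\frac1{2\alpha}}\le H\le M\varepsilon^{1-\frac1{2\alpha}},$$

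*where $M$ depends only on $\alpha$ and $C$. Its amplitude tends to zero with $\varepsilon$.*

*Proof.* Let $u=v+w$ be a finite-energy breather, with first harmonic $v=\operatorname{Re}(ae^{i\tau})$. The sequence $a$ may be complex if $u$ is not time-reversible. Put

$$E=2Q(v)=\varepsilon\|a\|_2^2+C(Aa,a).$$

Equation (5) gives $(f(u),w)=Q(w)\le0$ and $(f(u),v)=Q(v)$. Since $xf(x)\ge6^{1/3}|f(x)|^{4/3}$,

$$6^{1/3}\|f(u)\|_{4/3}^{4/3}\le(f(u),u)\le(f(u),v)\le\|f(u)\|_{4/3}\|v\|_4 .$$

Hence $a\ne0$ and $Q(v)\le\|v\|_4^4/6$. As $\|v\|_4^4=\frac38\|a\|_4^4$, this reads

$$8E\le\|a\|_4^4 . \tag{20}$$

For any $z>0$, the Hausdorff–Young and Hölder inequalities give

$$\|a\|_4^4\le\big((z+A)a,a\big)^2\,I(z),\qquad I(z)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{dq}{(z+\sigma(q))^2}. \tag{21}$$

(i) For $\alpha\le1/2$ we have $\sigma(q)\ge4^\alpha|q|/\pi$ on $[-\pi,\pi]$, so $I(z)\le4^{-\alpha}/z$. Choose $z=(Aa,a)/\|a\|_2^2$. Then (20) and (21) give

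$$8C(Aa,a)\le4^{1-\alpha}(Aa,a)\|a\|_2^2 .$$

Thus $\|a\|_2^2\ge2\Lambda$, and $H\ge\omega^2\|a\|_2^2/4\ge\omega^2\Lambda/2$. Finally, $\omega>1/3$ in $\mathcal W_1$.

(ii) Put $\beta=2-1/(2\alpha)>0$. From $\sigma(q)\ge(2|q|/\pi)^{2\alpha}$ we get $I(z)\le Mz^{-\beta}$. Below, the constants $M$, $\eta$ and $\eta'$ do not depend on $\varepsilon$.

Replace $f(x)$ by $x^3/\pi^2$ for $|x|>\pi$, and mark the modified objects with a tilde. The function $\tilde f$ is nondecreasing and locally Lipschitz. For some $\eta>0$,

$$|\tilde f(x)|\le|x|^3/6,\qquad \tilde F(x)\ge\eta x^4,\qquad \tfrac12x\tilde f(x)-\tilde F(x)\ge\eta x^4 .$$

Indeed, the last expression equals $Z(x)$ for $|x|\le\pi$ and $2+(x^4-\pi^4)/(4\pi^2)$ beyond, and $Z(x)\sim x^4/24$ at $0$. Steps 1 and 2 of the previous proof still apply, with Lipschitz bounds that are now local. So $\tilde J$ is $C^1$, and it has the same lower bound near $0$ as in Step 3.

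The projection onto the first harmonic satisfies $\|v\|_4\le M\|u\|_4$. Consequently

$$\tilde J(v)\le\tfrac12Q(v)-\eta'\|v\|_4^4$$

for some $\eta'>0$. Take the tent $\chi_n=\max(0,1-|n|/N)$, with $N=\lceil\varepsilon^{-1/(2\alpha)}\rceil$. Both $\|\chi\|_2^2$ and $\|\chi\|_4^4$ are comparable to $N$. By Hölder's inequality in Fourier space,

$$(A\chi,\chi)\le\|\chi\|_2^{2-2\alpha}(-\Delta\chi,\chi)^\alpha\le MN^{1-2\alpha}\le M\varepsilon N .$$

Along the ray through $\chi\cos\tau$, therefore, $\tilde J$ tends to $-\infty$ and never exceeds $M\varepsilon^2N\le M\varepsilon^\beta$.

A $C^1$ functional with mountain-pass geometry has a Palais–Smale sequence at its mountain-pass level [20]. We obtain such a sequence for $\tilde\Phi$ at a level $\tilde c\in(0,M\varepsilon^\beta]$. Along it, the analogues of (15) and (16) give

$$\eta\|u\|_4^4\le\tilde c+o(1)(1+\|u\|),\qquad \gamma\|u\|^2\le Q(v)-Q(w)\le o(1)\|u\|+M\|u\|_4^4 . \tag{22}$$

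So the sequence is bounded, and Step 1 yields a critical point $u=a\cos\tau+w\ne0$. By Fatou's lemma, $\|u\|_4^4\le M\varepsilon^\beta$. By (16), also $Q(v)-Q(w)\le M\varepsilon^\beta$.

Next, $-Q(w)\ge\big(\omega^2-(1+\Lambda)/9\big)\|w\|^2$. The coefficient stays away from zero as $\varepsilon\to0$, because $\Lambda<8$. Hence

$$E+\|w\|^2\le M\varepsilon^\beta,\qquad \|u\|_\infty\le\|a\|_4+\tfrac\pi2\|w\|\le M\varepsilon^{\beta/4}.$$

For small $\varepsilon$ the amplitude is below $\pi$, so $u$ solves the original equation.

Finally, use (20) and (21) with $z=E/\|a\|_2^2\ge\varepsilon$. Since $((z+A)a,a)\le(1+1/C)E$, we obtain

$$\varepsilon^\beta\le z^\beta\le ME\le M\varepsilon^\beta .$$

So $E$ is comparable to $\varepsilon^\beta$, and $z$ is comparable to $\varepsilon$. Thus $\|a\|_2^2=E/z$ is comparable to $\varepsilon^{\beta-1}$. The same holds for $\|u\|^2=\frac12\|a\|_2^2+\|w\|^2$, and hence for $H$. ∎

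The same argument removes the exceptional parameters of Theorem 2 in an explicit region, for every $0<\alpha<1$. Let $d=1$ and $K_0=\sum_{m\ne0}K^\alpha(m)$, and suppose that $(\omega,C)\in\mathcal W_1$ satisfies

$$\omega^2>\frac\pi{16}+\frac{\pi^2}4CK_0 . \tag{23}$$

On even antiperiodic functions, $(-\partial_\tau^2)^{-1}$ has norm at most $\pi^2/8$ for the supremum norm. So every Palais–Smale sequence of $\Phi$ obeys

$$\omega^2\|u\|_\infty\le\tfrac{\pi^2}8\big(1+2CK_0\|u\|_\infty\big)+o(1).$$

By (23), $\limsup\|u\|_\infty<2\pi$. Then $Z(u_n)\ge\eta u_n^4$ for some $\eta>0$, and (22) bounds the mountain-pass sequence of $\Phi$. A breather therefore exists at every such pair.

## 4 Conclusions and Future Challenges

Breathers of the fractional Frenkel–Kontorova lattice exist almost everywhere in the non-resonant region below the band. This includes $\alpha<1/2$, higher dimensions and the lower frequency windows. On the chain, every such breather with $\alpha<1$ has an exact power-law tail. The two exponents found in [4] are the monopole and dipole cases of (10). The prefactor contains $\sin\pi\alpha$, which is consistent with the retreat of the algebraic tail seen there as $\alpha\to1$.

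The value $\alpha=1/2$, at which the computations of [4] stop, is critical for the energy. Above it, breathers of arbitrarily small energy exist. At and below it, the main window has a threshold. For $1/4<\alpha<1/2$, the energy of the breathers in Theorem 3 diverges at the band edge even though their amplitude vanishes.

Several questions remain open. We do not know whether the exceptional set of Theorem 2 is empty outside the regions covered by Theorem 3(ii) and (23). The variational breathers have not been identified with the numerically continued onsite or inter-site branches. We have proved nothing about Floquet stability, although the energy criterion of [21] suggests instability near the band edge for $1/4<\alpha<1/2$. It is also unknown whether tails with $j\ge2$ occur. Finally, the resonant range $C\ge C_3$, which contains the continuum limit, lies beyond the present methods.
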